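\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\host}{\mathcal{L}}
\newcommand{\kw}[1]{\mathtt{#1}}
\newcommand{\nm}[1]{\mathsf{#1}}
\newcommand{\Bool}{\kw{bool}}
\newcommand{\Nat}{\kw{nat}}
\newcommand{\Lazy}{\kw{lazy}\,}
\newcommand{\Cell}{\kw{cell}\,}
\newcommand{\FF}{\kw{ff}}
\newcommand{\true}{\kw{true}}
\newcommand{\false}{\kw{false}}
\newcommand{\tick}{\kw{tick}}
\newcommand{\delay}{\kw{delay}\,}
\newcommand{\force}{\kw{force}\,}
\newcommand{\cond}[3]{\kw{if}\ #1\ \kw{then}\ #2\ \kw{else}\ #3}
\newcommand{\handle}[2]{\kw{handle}\ #1\ \kw{with}\ #2}
\newcommand{\op}{\mathit{op}}
\newcommand{\perform}[1]{\kw{do}\ \op\ #1}
\newcommand{\req}[1]{\langle #1\rangle}

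\begin{document}

\title{The cost of purity for polymorphic references}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Haskell's ST monad offers mutable references to values of any type
behind a pure interface. Given an unchecked cast, it can be programmed
in the pure language with logarithmic overhead. Whether the cast can be
dispensed with has been in question for more than twenty years.

We show that no well-typed implementation is efficient. There are
programs performing $3n$ operations on references for which every
implementation that gives the right answer must run a piece of its
client's code $2^n$ times. This holds even if the implementation may
use the polymorphism of $F_\omega$, recursive types, lazy evaluation,
handlers for polymorphic effects, and mutable cells of closed types.
The bound is attained.

It follows that there is a task, specified at a type of System~F, which
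takes linear time with encapsulated state and exponential time without
it. It also follows that in a language with output, polymorphic
references cannot be implemented from the features just listed at any
cost.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the cost of simulating mutable state in a
pure, typed language. The usual estimate is a logarithmic factor: one
represents the store by a balanced tree and passes it from each
operation to the next. The estimate ignores types. In the ST monad of
Launchbury and Peyton Jones~\cite{LPJ}, as in ML, a single polymorphic
operation allocates references of every type. The tree would have to
hold values of many types at once, and reading from it calls for a
cast.

Claessen~\cite{Claessen} isolated this aspect of ST in 2001, and
conjectured that it could not be implemented in Haskell or its known
safe extensions. In 2003 Sweeney made a similar conjecture for the
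monad of references itself~\cite{Sweeney}. Any such claim has to reckon
with implementations which look nothing like a store. A monad has
access to its client's continuations. It may keep them inside
references, run them on false data to see what happens, and share the
results lazily.

We settle the question of whether ST has an \emph{efficient} pure
implementation. Theorem~\ref{thm:main} says that a program which
allocates $n$ Boolean references, and writes and reads each of them
once, forces every well-typed implementation to run one of its
subroutines $2^n$ times. Nothing is assumed about the representation of
computations or references, and no equations are imposed on the
operations. We need only that the implementation has the right types
and gives the right answer on this program.

The theorem holds in a host language with effect handlers and
monomorphic state, and there it has a qualitative consequence. If the
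subroutine prints something, its repetition is visible, so polymorphic
references cannot be implemented at all
(Corollary~\ref{cor:output}). Without output, repetition is a workable
strategy. We give a pure implementation which is correct for all
programs that do not store references in references, and which meets
the bound exactly. This yields an exponential gap between pure and
impure programs of a single System~F type (Theorem~\ref{thm:gap}). We
do not address here the existence of an inefficient pure implementation
for arbitrary programs.

The proof assigns types to an execution after it has taken place. The
implementation is polymorphic, so it remains well typed when some of
the client's Booleans are given a type whose only value is $\false$. If
the client's code has been run too few times, we can do this in such a
way that the result of the whole program receives that type.

\subsection{Related work}
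Pippenger~\cite{Pippenger} exhibited an on-line problem which takes
time $O(n)$ in impure Lisp and $\Omega(n\log n)$ in pure Lisp. Bird,
Jones and de~Moor~\cite{BJdM} showed that lazy evaluation removes the
gap for that problem. Hillerstr\"om, Lindley and Longley~\cite{HLL}
compare languages by fixing a higher-order type and a specification,
and obtain a gap between $O(2^n)$ and $\Omega(n2^n)$ for first-class
control. We adopt their form of comparison. In both these results the
gap is logarithmic in the running time, and we know of no earlier
superpolynomial gap due to encapsulated state.

Van der Ploeg, Claessen and Buiras~\cite{Key} implement ST by adding
typed keys to Haskell as a primitive. Jacobs, Devriese and
Timany~\cite{JDT} prove that ST preserves the equivalences of a simply
typed language, using a translation which is semantically but not
syntactically well typed. Our theorem shows that an efficient library
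must step outside the pure type system in some such way.

Kammar and Pretnar~\cite{KP} conjectured that effect handlers cannot
implement reference cells. Kobayashi and Kameyama~\cite{KK} prove this
for macro-translations in an untyped setting, giving the argument for
one-shot continuations and observing that it extends to multi-shot
ones. Such a translation replaces each operation locally, and cannot
place a handler around the program. We allow the enclosing handler, and
the obstruction then lies in the types. Sekiyama and Igarashi~\cite{SI}
remark that a handler for polymorphic operations of allocation, reading
and writing seems not to exist. Corollary~\ref{cor:output} confirms
this for handlers which must coexist with output.

Our invariant is a subject reduction property in the style of Wright
and Felleisen~\cite{WF}, for a system with a refinement of the
Booleans~\cite{FP} in which one value may have several types. That this
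last freedom conflicts with general references is familiar from the
work of Davies and Pfenning on intersection types~\cite{DP}. The
sources of the ideas in our upper bound are given in
Section~\ref{sec:replay}.

\section{The host language}
\label{sec:host}

A lower bound is stronger the more the implementer is allowed to use,
so we work in a generous language, which we call $\host$. Its
\emph{core} is call-by-value $F_\omega$ with recursive types. To this
we add thunks, cells of closed types, effect handlers and output.

Types are built by abstraction and application from type variables,
universal quantification at every kind, and the formers
\[
1,\quad \Bool,\quad \Nat,\quad \times,\quad +,\quad \to,\quad
\mu,\quad \kw{lazy},\quad \kw{cell}.
\]
Here $\mu$ has kind $(\kappa\to\kappa)\to\kappa$ for each kind
$\kappa$. We identify types with their $\beta\eta$-normal forms. A type
is \emph{closed} if it has no free type variables. We fix any signature
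of effect operations $\op:\forall\vec\alpha.\,A\hookrightarrow B$, in
which the free variables of $A$ and $B$ are among $\vec\alpha$. The
terms are as follows, the first three lines being the core.
\[
\begin{array}{rcl}
e &::=& x \mid () \mid \true \mid \false \mid \cond{e}{e}{e}
        \mid 0\mid 1\mid\cdots\mid e\odot e\\
  &\mid& (e,e)\mid \kw{fst}\,e\mid\kw{snd}\,e\mid\kw{inl}\,e
        \mid\kw{inr}\,e\mid\kw{case}(e,\,x.e,\,x.e)\\
  &\mid& \lambda x.e\mid e\,e\mid\kw{fold}\,e\mid\kw{unfold}\,e\\
  &\mid& \delay x.e\mid\force e\mid\ell\\
  &\mid& \kw{alloc}_S\,e\mid{!e}\mid e:=e\mid a\\
  &\mid& \perform{e}\mid\handle{e}{h}\mid\tick
\end{array}
\]
The symbol $\odot$ ranges over arithmetic operations and comparisons,
$\ell$ over \emph{thunk addresses}, $a$ over \emph{cell addresses}, and
$S$ over closed types. Each cell address has a fixed closed type $S_a$.
Thunk addresses arise only during execution. A handler $h$ consists of
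a return clause $x\mapsto e_r$ and clauses $x,k\mapsto e_{\op}$ for
finitely many operations. \emph{Values} are variables, constants
(including $\tick$), addresses, abstractions, and pairs, injections and
folds of values.

The core has its usual typing rules. In particular $\kw{fold}$ and
$\kw{unfold}$ mediate between $G(\mu G)\vec A$ and $\mu G\vec A$, so
lists and general recursion are definable. Polymorphism is implicit: a
term of type $\forall\alpha.A$ has every type $A[C/\alpha]$, and the
type of a value may be generalised over variables not free in the
context. We have $\tick:1\to\Bool$ and $a:\Cell S_a$, and the remaining
rules are these.

\smallskip\noindent\textbf{Thunks:}
\[
\frac{\Gamma,x:\Lazy(\forall\vec\alpha.A)\vdash e:A}
     {\Gamma\vdash\delay x.e:\Lazy(\forall\vec\alpha.A)}
\ (\vec\alpha\text{ not free in }\Gamma)
\qquad
\frac{\Gamma\vdash e:\Lazy A}{\Gamma\vdash\force e:A}
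\]
\textbf{Cells:}
\[
\frac{\Gamma\vdash e:S}{\Gamma\vdash\kw{alloc}_S\,e:\Cell S}
\qquad
\frac{\Gamma\vdash e:\Cell A}{\Gamma\vdash{!e}:A}
\qquad
\frac{\Gamma\vdash e:\Cell A\quad\Gamma\vdash e':A}
     {\Gamma\vdash e:=e':1}
\]
\textbf{Handlers:} for $\op:\forall\vec\alpha.\,A\hookrightarrow B$,
\[
\frac{\Gamma\vdash e:A[\vec C/\vec\alpha]}
     {\Gamma\vdash\perform{e}:B[\vec C/\vec\alpha]}
\]
\[
\frac{\Gamma\vdash e:C\qquad\Gamma,x:C\vdash e_r:D\qquad
      \Gamma,x:A,k:B\to D\vdash e_{\op}:D}
     {\Gamma\vdash\handle{e}{h}:D}
\]
The last premise is repeated for each operation clause of $h$, with
$\vec\alpha$ not free in $\Gamma$ or $D$. A thunk may refer to itself,
and may be shared between the instances of a polymorphic type, as
happens in Haskell. We write $\delay e$ when the bound variable is not
used.

A \emph{heap} $H$ is a finite map taking thunk addresses to closed
terms and cell addresses to closed values. Evaluation contexts $E$ are
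those of left-to-right call-by-value. They include $\handle{E}{h}$, and
do not enter abstractions, branches, handler clauses or the body of a
$\kw{delay}$. A \emph{step} chooses an address $\ell$ with
$H(\ell)=E[r]$ and contracts $r$, either by one of the usual reductions
of the core or in one of the following ways.
\begin{itemize}
\item $\delay x.e$ becomes a fresh address $\ell'$, which is mapped to
$e[\ell'/x]$.
\item $\force\ell'$ becomes $H(\ell')$, provided that this is a value.
\item $\kw{alloc}_S\,v$ becomes a fresh address $a$ with $S_a=S$, which
is mapped to $v$. The term $!a$ becomes $H(a)$, and $a:=v$ becomes $()$
and updates $H(a)$.
\item $\handle{v}{h}$ becomes $e_r[v/x]$.
\item $\handle{E'[\perform{v}]}{h}$, where $h$ is the innermost handler
for $\op$, becomes $e_{\op}$ with $v$ substituted for $x$ and
$\lambda y.\,\handle{E'[y]}{h}$ for $k$.
\item $\tick\ v$ becomes $\true$, and a mark is printed.
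\end{itemize}
A program may come with finitely many preallocated cells, holding
well-typed values. An \emph{execution} of a closed term $e$ is a finite
sequence of steps from the heap consisting of these cells and
$\ell_0\mapsto e$. It \emph{returns} $v$ if its last heap maps $\ell_0$
to the value $v$.

\subsubsection*{Remark}
Thunks are evaluated in place, so an effect operation performed in a
thunk must be handled within it. We have left open which address is
chosen at each step. Call-by-need makes the choice by following the
chain of blocked $\kw{force}$s from $\ell_0$. Our lower bound holds for
every choice, and so covers speculative and parallel evaluation too.

\section{Libraries for references}
\label{sec:libraries}

We now say what is to be implemented. The parameter $\rho$ below is the
region of the ST monad.

\begin{definition}
A \emph{library} consists of closed type constructors $M$ and $R$, each
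taking two types as arguments, and closed values of $\host$ with the
types
\[
\begin{array}{lcl}
\nm{ret}&:&\forall\rho\alpha.\ \alpha\to M\rho\,\alpha\\
\nm{bind}&:&\forall\rho\alpha\beta.\ M\rho\,\alpha\to
            (\alpha\to M\rho\,\beta)\to M\rho\,\beta\\
\nm{new}&:&\forall\rho\alpha.\ \alpha\to M\rho\,(R\rho\,\alpha)\\
\nm{get}&:&\forall\rho\alpha.\ R\rho\,\alpha\to M\rho\,\alpha\\
\nm{set}&:&\forall\rho\alpha.\ R\rho\,\alpha\to\alpha\to M\rho\,1\\
\nm{lift}&:&\forall\rho\alpha.\ (1\to\alpha)\to M\rho\,\alpha\\
\nm{run}&:&\forall\alpha.\ (\forall\rho.\,1\to M\rho\,\alpha)\to\alpha.
\end{array}
\]
These values may share preallocated cells.
\end{definition}

\subsection{Examples}
\label{sec:examples}
The definition covers several styles of implementation.
\begin{itemize}
\item A strict implementation of ST supplies everything but
$\nm{lift}$, which we may define as $\lambda f.\,\nm{ret}\,(f\,())$.

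\item A lazy implementation is translated into $\host$ by passing
arguments as thunks, and by writing $\force(\delay e)$ where the type
of a non-value $e$ is generalised. If $M'$ and $\nm{bind}'$ are the
translations of its monad and its sequencing operation, we put
$M\rho\,\alpha=\Lazy(M'\rho\,\alpha)$ and
\[
\nm{bind}=\lambda m.\lambda f.\,\delay\bigl(\nm{bind}'\,m\,
   (\delay(\lambda t.\,\force(f\,(\force t))))\bigr),
\]
and wrap the other operations likewise. Our clients then become lazy
programs whose continuations are strict in their arguments.

\item An implementation in direct style supplies a constructor $R'$,
operations such as $\nm{ref}:\forall\alpha.\,\alpha\to R'\alpha$ with
their ML types, and a function
$\nm{scope}:\forall\alpha.\,(1\to\alpha)\to\alpha$ which installs
whatever handlers are needed. We put $M\rho\,\alpha=1\to\alpha$ and
$R\rho\,\alpha=R'\alpha$, and define
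\[
\begin{array}{lcl@{\qquad}lcl}
\nm{ret}&=&\lambda x.\lambda\_.\,x &
\nm{bind}&=&\lambda m.\lambda f.\lambda\_.\,f\,(m\,())\,()\\
\nm{lift}&=&\lambda f.f &
\nm{run}&=&\lambda p.\,\nm{scope}\,(p\,()),
\end{array}
\]
with $\nm{new}=\lambda x.\lambda\_.\,\nm{ref}\,x$ and similarly for
$\nm{get}$ and $\nm{set}$.

\item A monad transformer adds references to an arbitrary monad.
Applying it to the monad $\alpha\mapsto(1\to\alpha)$ of the previous
example gives a library, whose $\nm{lift}$ is that of the transformer.
\end{itemize}

\subsection{The tests}
Let $K_0$, the \emph{probe}, be either $\lambda\_.\true$ or $\tick$. A
\emph{call} of a value $K$ is a step which contracts an application
$K\,v$. Define
\[
\begin{array}{lcl}
W(r)&=&\lambda b.\ \cond{b}{\nm{bind}\ (\nm{set}\ r\ \true)\
        (\lambda\_.\,\nm{get}\ r)}{\nm{ret}\ \false}\\[2pt]
T_0&=&\nm{lift}\ K_0\\
K_{m+1}&=&\lambda r.\ \nm{bind}\ T_m\ W(r)\\
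T_{m+1}&=&\nm{bind}\ (\nm{new}\ \false)\ K_{m+1}\\[2pt]
\nm{test}_n&=&\nm{run}\ (\lambda\_.\,T_n).
\end{array}
\]
In the notation of ML, $T_{m+1}$ is the program
\[
\kw{let}\ r=\kw{ref}\ \false\ \kw{in}\
\cond{T_m}{(r:=\true;\ {!r})}{\false}.
\]
With genuine references, then, $\nm{test}_n$ performs $3n$ operations,
calls the probe once and returns $\true$.

\begin{thm}\label{thm:main}
For every library and every $n$, an execution of $\nm{test}_n$ which
returns $\true$ contains at least $2^n$ calls of the probe.
\end{thm}

The next two sections contain the proof. To see the idea, suppose that
$n=1$ and that $K_1$ is called only once, on a reference $v$. Up to
that moment the only value offered for the reference is $\false$, and
the library does not know its type. So $v$ may be regarded as a
reference to Booleans, and equally as a reference to a type $\FF$ which
contains only $\false$. We use the first typing for the write and the
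second for the read. The program then has type $\FF$, and cannot return
$\true$.

\section{Typing with closed types}
\label{sec:closed}

In order to make this argument we need a type system in which a
reference, and the thunks reachable from it, can have several types at
once.

Add to the language of types new base types $\FF$ and $X_{i,k}$, for
all $i,k\in\mathbb N$. These types, together with $\Bool$, are called
\emph{flags}. In this section and the next, ``type'' means a closed
type of the extended language, unless we refer explicitly to $\host$.
The types $S$ and $S_a$, the signature of operations and the
constructors $M$ and $R$ belong to $\host$, and do not mention the new
base types.

The \emph{instances} of a type are obtained from it by zero or more
passages from $\forall\alpha.A$ to $A[C/\alpha]$. A type is
\emph{plain} if it does not begin with $\forall$. Every type has a
plain instance, since we may replace each of its leading bound
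variables by the constant constructor with value $1$.

We also allow an occurrence of a closed value $K_m$ to carry a
\emph{label} $i\in\mathbb N$, and write it $K_m^i$. Labels have no
effect on reduction. For the purposes of typing, a labelled value is an
opaque constant. A \emph{basis} $\Theta$ is a set of assumptions of the
forms
\[
\ell:\Lazy A\qquad\text{and}\qquad K_m^i:A\to B.
\]
It may be infinite, and may give many types to the same subject.

\begin{definition}
Judgments $\Theta;\Gamma\vdash e:A$ are defined inductively by the
rules of $\host$, read at closed types, with the following changes.
\begin{itemize}
\item Each assumption in $\Theta$ is an axiom. The rules for
abstractions and for $\tick$ do not apply to labelled values.
\item Generalisation is replaced by the rule (gen): a value has type
$A$ if it has every plain instance of $A$.
\item The term $\delay x.e$ has type $\Lazy A$ if, under the assumption
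$x:\Lazy A$, the term $e$ has every plain instance of $A$.
\item In the rule for handlers, the premise for each operation clause
is required at every closed instantiation of $\vec\alpha$.
\item $\false:Z$ is an axiom for every flag $Z$.
\item There is a second rule for conditionals, (dead): if $e:\FF$ and
$e_2:A$, then $\cond{e}{e_1}{e_2}$ has type $A$.
\end{itemize}
\end{definition}

Derivations are well founded, though they may branch infinitely. We
omit $\Gamma$ when it is empty. We write $\Theta\vdash E:C\Rightarrow A$
if $E[\Box]:A$ is derivable from the hypothesis $\Box:C$, where $\Box$
does not count as a value. In that case any term of type $C$ may be put
in the hole, to give a term of type $A$.

\begin{lem}\label{lem:embed}
If $\Gamma\vdash e:A$ in $\host$ and $\sigma$ substitutes closed types
for all type variables, then $\Theta;\sigma\Gamma\vdash e:\sigma A$ for
every $\Theta$.
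\end{lem}
\begin{proof}
By induction on the derivation, for all $\sigma$ at once. For
generalisation and for $\kw{delay}$, observe that a plain instance of
$\sigma(\forall\vec\alpha.A)$ is an instance of $\sigma'A$, for some
$\sigma'$ which differs from $\sigma$ only on $\vec\alpha$. For
handlers, apply the inductive hypothesis at each instantiation of
$\vec\alpha$. For $\kw{alloc}_S$ and cell addresses, use the fact that
$\sigma$ fixes closed types. The other cases are immediate.
\end{proof}

In particular the operations of a library may be used at the new types.
Call a derivation \emph{direct} if its last rule is neither (gen) nor
instantiation.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item Derivability is preserved by enlarging $\Theta$ or $\Gamma$, and
by substituting a closed value of type $A$ for a variable of type $A$.
\item If a closed value has type $A$, then it has every plain instance
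of $A$ by a direct derivation. Hence the only closed value of type
$\FF$ is $\false$.
\item If $\Theta\vdash E[e]:A$ and $e$ is not a value, then for some
$C$ we have $\Theta\vdash E:C\Rightarrow A$ and a direct derivation of
$\Theta\vdash e:C$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is a routine induction; the rule (gen) causes no difficulty
because substitution takes values to values.

Part (2) is also proved by induction. A direct derivation for a closed
value concludes with a plain type, which is its own only instance. If
the last rule is instantiation, an instance of its conclusion is an
instance of its premise. If it is (gen), apply the inductive hypothesis
to the premise for the instance in question. Finally, the only direct
derivation giving a closed value the type $\FF$ is the axiom for
$\false$.

For (3), no subterm of $E[e]$ which contains the hole is a value, so
(gen) is not applied to any of them. Each of the other rules has
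exactly one premise for the subterm containing the hole. Follow these
premises until a direct derivation for $e$ is reached.
\end{proof}

\subsection{Typed heaps}

\begin{definition}
A basis $\Theta$ \emph{requires} a type $B$ of $\ell$ if $B$ is a plain
instance of some $A$ such that $\ell:\Lazy A$ is in $\Theta$. A heap
$H$ is \emph{well typed over} $\Theta$ if
\begin{itemize}
\item the thunk addresses which are subjects of $\Theta$ are exactly
those in the domain of $H$;
\item $\Theta\vdash H(\ell):B$ for every type $B$ required of $\ell$;
and
\item $\Theta\vdash H(a):S_a$ for every cell address $a$ in the domain
of $H$.
\end{itemize}
\end{definition}

\begin{lem}[Preservation]\label{lem:preservation}
Let $H$ be well typed over $\Theta$, and let $H'$ be obtained from $H$
by a step which is not a call of a labelled value. Then $H'$ is well
typed over a basis which extends $\Theta$ at most by assumptions about
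a new thunk address.
\end{lem}
\begin{proof}
Let the step contract $r$ in $H(\ell)=E[r]$. For each type $A$ required
of $\ell$, Lemma~\ref{lem:basic}(3) gives a type $C_A$ with
$E:C_A\Rightarrow A$ and a direct derivation of $r:C_A$. There is at
least one such $A$. We must give the contractum all the types $C_A$,
and check any other entry of the heap which is created or changed.

\emph{Core reductions, $\tick$ and return clauses.} Use
Lemma~\ref{lem:basic}(2) to invert the typing of the value being
eliminated, and Lemma~\ref{lem:basic}(1) for any substitution. If a
conditional is typed by (dead), its test has type $\FF$ and is
therefore $\false$, so the branch taken is the one which was typed.

\emph{Creating a thunk.} If $r=\delay x.e$, each $C_A$ has the form
$\Lazy D_A$. Add all the assumptions $\ell':\Lazy D_A$ for the new
address $\ell'$. By the premises of the rule and substitution,
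$e[\ell'/x]$ has every plain instance of every $D_A$.

\emph{Forcing a thunk.} If $r=\force\ell'$, then $\ell':\Lazy C_A$ is
in $\Theta$, by Lemma~\ref{lem:basic}(2). The value $H(\ell')$
therefore has every plain instance of $C_A$, and has type $C_A$ by
(gen).

\emph{Cells.} By Lemma~\ref{lem:basic}(2), the only plain type of a
cell address $a$ is $\Cell S_a$. So if $r={!a}$ then every $C_A$ is
$S_a$, which is a type of $H(a)$. In an allocation or an assignment the
contractum clearly has the right type, and any one of the derivations
for $r$ shows that the value stored at $a$ has type $S_a$.

\emph{Handling an operation.} Let $r=\handle{E'[\perform{v}]}{h}$,
where $\op:\forall\vec\alpha.\,A_0\hookrightarrow B_0$, and let $D$ be
the type of the handled term in the derivation of $r:C_A$. By
Lemma~\ref{lem:basic}(3), there is a closed instantiation $\sigma$ of
$\vec\alpha$ with $v:\sigma A_0$ and $E':\sigma B_0\Rightarrow D$. Thus
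$\lambda y.\,\handle{E'[y]}{h}$ has type $\sigma B_0\to C_A$. Now
substitute into the premise for the clause $e_{\op}$ at $\sigma$.
\end{proof}

\subsection{Renaming flags}

\begin{definition}
An \emph{$i$-renaming} is a surjection $\theta$ from the set of flags
to itself which takes each $X_{i,k}$ to $\Bool$, to $\FF$ or to some
$X_{i,k'}$, and fixes all other flags.
\end{definition}

A renaming acts on types and on bases by substitution. It is surjective
on the types of each kind, and $\theta A$ is plain if and only if $A$
is. Consequently every plain instance of $\theta A$ has the form
$\theta B$ for a plain instance $B$ of $A$.

\begin{lem}[Renaming]\label{lem:renaming}
Let $\theta$ be an $i$-renaming. If $\Theta;\Gamma\vdash e:A$, then
$\theta\Theta;\theta\Gamma\vdash e:\theta A$. If
$\Theta\vdash E:C\Rightarrow A$, then
$\theta\Theta\vdash E:\theta C\Rightarrow\theta A$. A heap which is
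well typed over $\Theta$ is well typed over $\theta\Theta$.
\end{lem}
\begin{proof}
The first two claims are proved by induction on derivations. In (gen)
and the rules for $\kw{delay}$ and handlers, the observations above
show that every premise we need is the image of a premise we have. The
other rules are preserved because $\theta$ takes flags to flags and
fixes $\FF$ and all types of $\host$, including the types $S$ and
$S_a$. The third claim follows from the first, since the types required
by $\theta\Theta$ are images of those required by $\Theta$.
\end{proof}

\subsubsection*{Remark}
This is the point at which genuine polymorphic references would break
the argument. A thunk can have its type renamed in two different ways
and keep both results. A cell must have a single type, and we have
arranged that no renaming moves it.

\section{The lower bound}
\label{sec:lower}

Fix a library and an execution $H_0,H_1,\ldots,H_N$ of $\nm{test}_n$.
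We refer to the passage from $H_{t-1}$ to $H_t$ as step $t$.

\subsection{Labelling the execution}
Write $T_m^i$ for the term $T_m$ with its outermost occurrence of $K_m$
labelled by $i$. In $H_0$, replace $T_n$ by $T_n^0$. Labels are copied
along with the values which carry them. In addition, if step $t$ is a
call of a labelled value $K_{m+1}^i$, we label its contractum thus:
\[
K_{m+1}^i\ v\quad\longrightarrow\quad\nm{bind}\ T_m^t\ W(v).
\]
We then say that $t$ is a \emph{child} of $i$. The labels form a finite
tree with root $0$. Each label is attached to copies of just one value
$K_m$, and we call $m$ its \emph{level}. We often omit the level, and
write $K^i$ and $T^i$.

\begin{definition}
A label $i$ of level $0$ is \emph{productive} if $K^i$ is called at
some step of the execution. A label of positive level is
\emph{productive} if it has at least two productive children. We put
$O_i=\Bool$ if $i$ is productive, and $O_i=\FF$ otherwise.
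\end{definition}

\begin{lem}\label{lem:count}
If the label $0$ is productive, the execution contains at least $2^n$
calls of the probe.
\end{lem}
\begin{proof}
By induction on $m$, the subtree rooted at a productive label of level
$m$ contains at least $2^m$ productive labels of level $0$. Each of
these is called, and different labels are called at different steps.
\end{proof}

An unproductive label has at most one productive child. Say that it is
\emph{pending at time $t$} if it has a productive child $j$ with $j>t$.
Let $\Delta_t$ consist of the following assumptions, where $i$ ranges
over all the labels of the execution and $\rho$ over all types.
\begin{enumerate}
\item[(a)] If $i$ has level $0$: \ $K^i:1\to O_i$.
\item[(b)] If $i$ has positive level and is productive: \
$K^i:R\rho\,\Bool\to M\rho\,\Bool$.
\item[(c)] If $i$ has positive level, is unproductive and is not
pending at time $t$: \ $K^i:R\rho\,Z\to M\rho\,\FF$, for every flag
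$Z$.
\item[(d)] If $i$ is pending at time $t$: \
$K^i:R\rho\,X_{i,k}\to M\rho\,\FF$, for every $k$ such that $X_{i,k}$
does not occur in $\rho$.
\end{enumerate}
The purpose of (d) is to keep the type of the reference undecided until
the one call at which we shall need to decide it in two ways.

\begin{lem}\label{lem:client}
Let $\Theta\supseteq\Delta_t$. For every type $\rho$, flag $Z$, label
$j$ and closed value $v$, the following hold over $\Theta$.
\begin{enumerate}
\item $T^j:M\rho\,O_j$.
\item $W(v):\FF\to M\rho\,Z$.
\item If $v:R\rho\,\Bool$ and $v:R\rho\,Z$, then
$W(v):\Bool\to M\rho\,Z$.
\end{enumerate}
\end{lem}
\begin{proof}
The operations of the library are typed by Lemma~\ref{lem:embed}.

For (1), if $j$ has level $0$, use (a) and $\nm{lift}$. Otherwise one
of (b), (c) and (d) gives $K^j:R\rho\,Y\to M\rho\,O_j$ for some flag
$Y$; in case (d) this is because only finitely many flags occur in
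$\rho$. Since $\false:Y$, we have
$\nm{new}\ \false:M\rho\,(R\rho\,Y)$, and the result follows.

For (2), we have $\nm{ret}\ \false:M\rho\,Z$, and (dead) applies.

For (3), the first typing of $v$ gives $\nm{set}\ v\ \true:M\rho\,1$
and the second gives $\nm{get}\ v:M\rho\,Z$. Both branches of the
conditional therefore have type $M\rho\,Z$.
\end{proof}

\subsection{Typing the execution}

\begin{lem}\label{lem:invariant}
For each $t\le N$, the heap $H_t$ is well typed over a basis which
contains $\ell_0:\Lazy O_0$ and whose assumptions about labelled values
are exactly $\Delta_t$.
\end{lem}
\begin{proof}
We use induction on $t$. For $t=0$, take $\Delta_0$ together with
$\ell_0:\Lazy O_0$. By Lemma~\ref{lem:client}(1) and (gen), we have
$\lambda\_.\,T^0:\forall\rho.\,1\to M\rho\,O_0$. Hence $H_0(\ell_0)$
has type $O_0$, the only type required of it. The preallocated cells
are typed by Lemma~\ref{lem:embed}.

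Now let $\Theta$ be a suitable basis for $H_{t-1}$. Note that
$\Delta_t=\Delta_{t-1}$ unless $t$ is a productive child of an
unproductive label. So if step $t$ is not a call of a labelled value,
Lemma~\ref{lem:preservation} gives what we need.

Suppose then that step $t$ contracts $K^i\,v$ in
$H_{t-1}(\ell)=E[K^i\,v]$. Only the entry at $\ell$ changes. By parts
(3) and (2) of Lemma~\ref{lem:basic}, for every type $A$ required of
$\ell$ there is an assumption $K^i:D\to C$ in $\Delta_{t-1}$ such that
\begin{equation}\label{eq:call}
\Theta\vdash v:D\qquad\text{and}\qquad\Theta\vdash E:C\Rightarrow A.
\end{equation}
There are four cases. In the first three we keep the basis $\Theta$,
and show that the contractum has type $C$.

\smallskip\noindent\textbf{Case 1: $i$ has level $0$.}
This very step makes $i$ productive, so $C=\Bool$. The contractum is
$\true$.

\smallskip\noindent\textbf{Case 2: $i$ has positive level and its child
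$t$ is unproductive.}
Here $C=M\rho\,O_i$ for some $\rho$. Lemma~\ref{lem:client} gives
$T^t:M\rho\,\FF$ and $W(v):\FF\to M\rho\,O_i$, so
$\nm{bind}\ T^t\ W(v)$ has type $C$.

\smallskip\noindent\textbf{Case 3: $i$ and its child $t$ are both
productive.}
Here $D=R\rho\,\Bool$ and $C=M\rho\,\Bool$ for some $\rho$. Apply parts
(1) and (3) of Lemma~\ref{lem:client}, with $Z=\Bool$.

\smallskip\noindent\textbf{Case 4: $i$ is unproductive and its child
$t$ is productive.}
Then $i$ is pending at time $t-1$ but not at time $t$, and no other
label changes its status. Define
\[
\Theta'=\Delta_t\cup\bigcup\{\theta\Theta\mid
\theta\text{ is an $i$-renaming}\}.
\]
This contains $\Theta$, because the identity is an $i$-renaming.

We first check that $\theta\Delta_{t-1}\subseteq\Delta_t$ for every
$i$-renaming $\theta$. The assumptions of forms (a), (b) and (c) are
clearly closed under $\theta$. An assumption of form (d) for $i$ is
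taken to one of form (c), which is available at time $t$. An assumption
of form (d) for a label $i'\ne i$ is taken to another of the same form,
because $\theta$ fixes $X_{i',k}$ and takes no other flag to it. So the
assumptions of $\Theta'$ about labelled values are exactly $\Delta_t$.

By Lemma~\ref{lem:renaming}, $H_{t-1}$ is well typed over each
$\theta\Theta$, and hence over $\Theta'$. It remains to check the new
entry at $\ell$. A type which $\Theta'$ requires of $\ell$ has the form
$\theta A$, where $\theta$ is an $i$-renaming and $A$ is required by
$\Theta$. For this $A$ the assumption used in~\eqref{eq:call} is of
form (d), so we have
\[
\Theta\vdash v:R\rho\,X_{i,k}\qquad\text{and}\qquad
\Theta\vdash E:M\rho\,\FF\Rightarrow A,
\]
where $X_{i,k}$ does not occur in $\rho$. Put $\rho'=\theta\rho$.

For each $Z\in\{\Bool,\FF\}$ there is an $i$-renaming $\theta_Z$ which
agrees with $\theta$ on the flags occurring in $\rho$ and takes
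$X_{i,k}$ to $Z$. Indeed, these conditions are compatible, and they
leave infinitely many of the flags $X_{i,k'}$ free to make the map
surjective. Applying Lemma~\ref{lem:renaming} to $\theta_{\Bool}$,
$\theta_{\FF}$ and $\theta$ in turn, we obtain
\[
\Theta'\vdash v:R\rho'\,\Bool,\qquad
\Theta'\vdash v:R\rho'\,\FF,\qquad
\Theta'\vdash E:M\rho'\,\FF\Rightarrow\theta A.
\]
Lemma~\ref{lem:client} now gives $T^t:M\rho'\,\Bool$ and
$W(v):\Bool\to M\rho'\,\FF$ over $\Theta'$. Therefore
$E[\nm{bind}\ T^t\ W(v)]$ has type $\theta A$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the execution returns $\true$, then by Lemma~\ref{lem:invariant} the
value $\true$ has type $O_0$ over some basis. By
Lemma~\ref{lem:basic}(2), $O_0$ is not $\FF$. So the label $0$ is
productive, and Lemma~\ref{lem:count} applies.
\end{proof}

\subsection{Two consequences}
Every call is a step. Taking the probe to be $\lambda\_.\true$, we have
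the answer to the question with which we began.

\begin{cor}
There is no implementation of the ST monad in $\host$, strict or lazy,
with polynomial overhead. Every correct implementation takes at least
$2^n$ steps on a program of size $O(n)$ which, with primitive
references, takes $O(n)$ steps. \qed
\end{cor}

Taking the probe to be $\tick$, we obtain an impossibility result.

\begin{cor}\label{cor:output}
No library runs $\nm{test}_1$, with probe $\tick$, so as to print one
mark and return $\true$. \qed
\end{cor}

That is exactly what the program does when its references are genuine.
By the examples of Section~\ref{sec:examples}, it follows that ML
references cannot be implemented by handlers for polymorphic operations
in a language with output, even with the help of higher-order cells of
closed types. It also follows that $\host$ has no monad transformer
which correctly adds polymorphic references to an arbitrary monad.

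\section{An exponential speed-up}
\label{sec:gap}

We finish by showing that the bound is attained, and by recasting it as
a comparison between pure and impure programs of a single type.

\subsection{Evaluators}
Consider the following types of System~F with products and a unit type.
\[
\begin{array}{lcl}
\nm{Var}\,\rho\,\beta&=&((\beta\to\rho)\to\rho)\times
                        (\beta\to(1\to\rho)\to\rho)\\
\nm{New}\,\rho&=&\forall\beta.\ \beta\to
                        (\nm{Var}\,\rho\,\beta\to\rho)\to\rho\\
\nm{Prog}\,\alpha&=&\forall\rho.\ \nm{New}\,\rho\to
                        (\alpha\to\rho)\to\rho\\
\nm{Eval}&=&\forall\alpha.\ \nm{Prog}\,\alpha\to\alpha
\end{array}
\]
An element of $\nm{Prog}\,\alpha$ is an imperative program in
continuation-passing style. It is given an allocator, and each variable
it allocates is a pair of methods, for reading and for writing.

To say what such a program should do, we temporarily add to the core
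some inert values, called \emph{requests}:
\[
\req{\kw{new},x,k},\qquad\req{\kw{get}_j,k},\qquad
\req{\kw{set}_j,x,k},\qquad\req{\kw{done},x}.
\]
Here $x$ and $k$ stand for values and $j\in\mathbb N$. Let
$V_j=(\lambda k.\req{\kw{get}_j,k},\
\lambda x.\lambda k.\req{\kw{set}_j,x,k})$. Given a closed core value
$p:\nm{Prog}\,\Bool$, we define a sequence of terms, beginning with
\[
e_0=p\ (\lambda x.\lambda k.\req{\kw{new},x,k})\
(\lambda x.\req{\kw{done},x}).
\]
If $e_s$ evaluates to a request, we call this the request at
\emph{time} $s$, and continue according to its form.
\begin{itemize}
\item $\req{\kw{new},x,k}$ creates a variable named $s$ and stores $x$
in it. We put $k_s=k$ and $e_{s+1}=k\,V_s$.
\item $\req{\kw{set}_j,x,k}$ stores $x$ in the variable $j$, and
$e_{s+1}=k\,()$.
\item $\req{\kw{get}_j,k}$ gives $e_{s+1}=k\,x$, where $x$ is the value
last stored in $j$.
\item $\req{\kw{done},x}$ ends the sequence, with \emph{result} $x$.
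\end{itemize}

\begin{definition}
The program $p$ is \emph{flat} if this sequence ends with a Boolean
result, and no stored value mentions any $\kw{get}_j$ or $\kw{set}_j$.
Its \emph{cost} is the total number of reduction steps and requests. An
\emph{evaluator} is a closed term $\nm{ev}:\nm{Eval}$ such that
$\nm{ev}\,p$ returns the result of $p$, for every flat $p$.
\end{definition}

Flatness places no restriction on the types of the stored values. It
only forbids them to contain variables of the imperative program.

\subsection{A pure evaluator}
\label{sec:replay}
We represent each variable by its own history, as in Reddy's
object-based semantics~\cite{Reddy}, and record a write by re-entering
the continuation of the variable's allocation. Simulating assignment by
re-entry is folklore; see for instance~\cite{Millikin}. Replaying a
computation against a log of its earlier behaviour is used by Koppel,
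Scherer and Solar-Lezama~\cite{KSS} to simulate control operators.

Take $\rho=\Nat\to\alpha$, so that the program is passed the current
time. A \emph{history} is a non-empty list of pairs of a time and a
value. Let $\nm{look}\ h\ s$ be the last value in $h$ whose time is
less than $s$, or the first value in $h$ if there is none. Using the
abbreviations
\[
\begin{array}{lcl}
\nm{finish}(x)&=&\lambda s.\ x\\
\nm{create}(x,k)&=&\lambda j.\ \nm{go}\ j\ k\ [(j,x)]\\
\nm{read}(h,k')&=&\lambda s.\ k'\,(\nm{look}\ h\ s)\,(s+1)\\
\nm{write}(j,k,h,x,k')&=&\lambda s.\ \kw{if}\ s\text{ is a time in }h\
   \kw{then}\ k'\,()\,(s+1)\\
&&\phantom{\lambda s.\ }\kw{else}\ \nm{go}\ j\ k\ (h\cdot(s,x)),
\end{array}
\]
we define a recursive function $\nm{go}$ and a term $\nm{replay}$ by
\[
\begin{array}{lcl}
\nm{go}\ j\ k\ h&=&k\ \bigl(\lambda k'.\,\nm{read}(h,k'),\
   \lambda x.\lambda k'.\,\nm{write}(j,k,h,x,k')\bigr)\ (j+1)\\
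\nm{replay}&=&\lambda p.\ p\ (\lambda x.\lambda k.\,\nm{create}(x,k))\
   (\lambda x.\,\nm{finish}(x))\ 0.
\end{array}
\]
All the values in one history have the same type $\beta$, and so
$\nm{replay}$ is a core term of type $\nm{Eval}$.

\begin{lem}\label{lem:replay}
The term $\nm{replay}$ is an evaluator. On a flat program of cost $c$
which makes $w$ requests to set a variable, it simulates the evaluation
of each $e_s$ at most $2^w$ times, and takes $O(2^w(w+1)c)$ steps.
\end{lem}
\begin{proof}
Let the variable $j$ be set $w_j$ times. Its \emph{full history} lists
the times and values of its creation and of these $w_j$ writes, in
order. Let $d$ range over vectors with a component $0\le d_j\le w_j$
for each variable $j$. We define a translation $|{-}|_d$ which replaces
requests as follows, and commutes with all other term formers.
\[
\begin{array}{lcl}
|\req{\kw{done},x}|_d&=&\nm{finish}(|x|_d)\\
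|\req{\kw{new},x,k}|_d&=&\nm{create}(|x|_d,|k|_d)\\
|\req{\kw{get}_j,k}|_d&=&\nm{read}(h_j,|k|_d)\\
|\req{\kw{set}_j,x,k}|_d&=&\nm{write}(j,|k_j|_d,h_j,|x|_d,|k|_d)
\end{array}
\]
Here $h_j$ consists of the first $1+d_j$ entries of the full history of
$j$, with their values translated. By flatness, the translation of a
stored value does not depend on $d$. Since $k_j$ mentions only
variables $i<j$, the definition is well founded, and $|k_j|_d$ depends
only on the components $d_i$ with $i<j$. The translation commutes with
substitution and takes values to values. It therefore takes reduction
steps to reduction steps.

Say that the evaluator is \emph{in state $(s,d)$} if its current term
is $|e_s|_d$ applied to $s$ (or to a sum of numerals equal to $s$), and
\begin{enumerate}
\item[(i)] $d_j=0$ for all $j\ge s$;
\item[(ii)] every write at a time before $s$ appears in the appropriate
$h_j$.
\end{enumerate}
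The term $\nm{replay}\ p$ reduces to state $(0,0)$. In state $(s,d)$,
the term $|e_s|_d$ evaluates to the translation of the request at time
$s$, which is then applied to $s$. We consider the possible requests.

A request $\kw{done}$ returns the result. A request $\kw{new}$ leads to
state $(s+1,d)$, because $d_s=0$ by (i). So does a request
$\kw{get}_j$, because by (ii) $\nm{look}$ finds the value last stored.
So does a request $\kw{set}_j$, if $s$ is a time in $h_j$.

In the remaining case the request is $\kw{set}_j$ and $s$ is not a time
in $h_j$. By (ii), this write is the first entry of the full history of
$j$ which is missing from $h_j$. Let $d'$ agree with $d$ below $j$,
with $d'_j=d_j+1$ and $d'_i=0$ for $i>j$. Then $|k_j|_{d'}=|k_j|_d$, so
the call of $\nm{go}$ leads to $|e_{j+1}|_{d'}$ applied to $j+1$.
Condition (i) is clear. Condition (ii) holds because the writes before
time $j+1$ are to variables $i<j$, whose histories are unchanged. The
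evaluator is thus in state $(j+1,d')$.

Each such restart increases $d$ in the lexicographic order, and there
are $\prod_j(w_j+1)\le 2^w$ vectors $d$. While $d$ is unchanged, $s$
increases. So the evaluator terminates with the right result, having
visited each time $s$ at most $2^w$ times. A request costs $O(w+1)$
steps, which gives the stated bound.
\end{proof}

\subsection{The gap}

\begin{thm}\label{thm:gap}
On flat programs of cost $c$, there is an evaluator running in time
$O(c)$ in the core extended with a primitive ST monad, and one running
in time $2^{O(c)}$ in the core. Every evaluator in $\host$ needs time
$2^{\Omega(c)}$ in the worst case.
\end{thm}
\begin{proof}
Given ST, instantiate $\rho$ with the type of ST computations returning
$\alpha$, and take $\lambda p.\,\kw{runST}\,(p\ \nu\ \kw{return})$,
where
\[
\begin{array}{l}
\nu=\lambda x.\lambda k.\ \kw{newSTRef}\ x\mathbin{\texttt{>>=}}
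\lambda r.\\
\qquad k\,\bigl(\lambda k'.\,\kw{readSTRef}\ r
\mathbin{\texttt{>>=}}k',\ \
\lambda y.\lambda k'.\,\kw{writeSTRef}\ r\ y
\mathbin{\texttt{>>=}}k'\bigr).
\end{array}
\]
This serves each request in constant time. The second claim is
Lemma~\ref{lem:replay}.

For the third, let $\nm{ev}$ be an evaluator in $\host$. Define a
library by $R=\nm{Var}$ and
$M\rho\,\alpha=\nm{New}\,\rho\to(\alpha\to\rho)\to\rho$, with
\[
\begin{array}{lcl@{\qquad}lcl}
\nm{ret}&=&\lambda x\,\nu\,k.\ k\,x&
\nm{bind}&=&\lambda m\,f\,\nu\,k.\ m\,\nu\,(\lambda x.\,f\,x\,\nu\,k)\\
\nm{new}&=&\lambda x\,\nu\,k.\ \nu\,x\,k&
\nm{lift}&=&\lambda f\,\nu\,k.\ k\,(f\,())\\
\nm{get}&=&\lambda r\,\nu\,k.\ (\kw{fst}\,r)\,k&
\nm{set}&=&\lambda r\,x\,\nu\,k.\ (\kw{snd}\,r)\,x\,k\\
\nm{run}&=&\lambda p.\ \nm{ev}\,(\lambda\nu.\,p\,()\,\nu).
\end{array}
\]
Take the probe $\lambda\_.\true$. Then $\nm{test}_n$ reduces in one
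step to $\nm{ev}\,P_n$, where
$P_n=\lambda\nu.\,(\lambda\_.T_n)\,()\,\nu$ is a core value which does
not depend on $\nm{ev}$. The program $P_n$ creates $n$ variables, calls
the probe, and then sets each variable to $\true$ and reads it, in the
reverse order of creation. It takes a bounded number of steps between
requests. So it is flat, with result $\true$ and cost $O(n)$. By
Theorem~\ref{thm:main}, $\nm{ev}\,P_n$ takes at least $2^n$ steps.
\end{proof}

For $P_n$ we have $w=n$, so $\nm{replay}$ calls the probe at most $2^n$
times. The number $2^n$ in Theorem~\ref{thm:main} is therefore exact.

\subsubsection*{Remark}
Purity alone does not account for the gap. An untyped pure evaluator
can keep the store in a balanced tree, and runs in time $O(c\log c)$. A
compiler can obtain the same effect in a typed language by translating
the whole program into one universal recursive type. But that changes
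the client, which a library is not able to do.

\section{Conclusions}

We have shown that a well-typed implementation of polymorphic
references from pure features, handlers and monomorphic state must
repeat its client's work exponentially often. For pure programs the
repetition costs time, and encapsulated state gives an exponential
speed-up at a type of System~F. For programs with output it rules out
an implementation altogether.

The argument uses little about the host language beyond
Lemmas~\ref{lem:preservation} and~\ref{lem:renaming}, and we expect it
to apply to other features whose run-time state survives a renaming of
types. It would also be interesting to know the exact overhead when the
number of variables is bounded. The proof of Lemma~\ref{lem:replay}
gives at most $\prod_j(w_j+1)$ repetitions, and we have shown this to
be optimal only when every $w_j$ is $1$.

\end{document}
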